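# A short proof that codimension-one cut-and-project sets with interval windows are rectifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haynes recently proved that every cut-and-project set in a non-rational plane in $\mathbb R^3$ with an interval window is bi-Lipschitz equivalent to $\mathbb Z^2$. We give a short, self-contained proof, which works in every dimension. A single explicit bi-Lipschitz map, the identity plus a series of one-dimensional stretches, turns the set into one with power-saving discrepancy. A flow and Hall's marriage theorem then finish the proof.

## 1. Introduction

A subset of a Euclidean space is *separated* if the distances between its distinct points are bounded below by a positive constant. It is *Delone* if it is separated and meets every ball of some fixed radius. A Delone set in a $d$-dimensional space is *rectifiable* if it admits a bi-Lipschitz bijection onto $\mathbb Z^d$.

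For $\alpha\in\mathbb R^d$, define a linear form on $\mathbb R^{d+1}=\mathbb R^d\times\mathbb R$ and a hyperplane by
$$\ell(x,s)=\alpha\cdot x-s,\qquad V=\ker \ell .$$

**Theorem 1.** *Let $d\ge1$ and $\alpha\in\mathbb R^d\setminus\mathbb Q^d$. Let $W\subset\mathbb R$ be a finite union of bounded intervals (open, closed or half-open) with $|W|>0$, and let $P$ be any linear projection of $\mathbb R^{d+1}$ onto $V$. Then*
$$Y=\{Pz:\ z\in\mathbb Z^{d+1},\ \ell(z)\in W\}$$
*is a rectifiable Delone set in $V$.*

### Previous results

Burago and Kleiner [BK] proved this for $d=2$ under a Diophantine condition on $\alpha_1$. They used their criterion that a Delone set is rectifiable if its density deviations are summable over dyadic scales. That criterion was extended to all dimensions in [ACG]. Haynes, Kelly and Weiss [HKW] treated almost every subspace, in every dimension and codimension. Haynes [H1] removed the Diophantine condition in codimension one for intervals of special lengths. He later showed [H2] that rectifiability can fail for a window with infinitely many components.

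The best previous result is the case $d=2$ of Theorem 1, due to Haynes [H3]. The statements of that paper are recovered as follows.

- Orthogonal projection gives its main theorem [H3, Theorem 1] and the extension to finite unions of intervals.
- Projection along the last coordinate axis gives a linear copy of $\{m\in\mathbb Z^d:\alpha\cdot m\in W+\mathbb Z\}$. This is [H3, Theorem 2].
- Let $\sigma$ be a segment transverse to $V$, and let $x\in\mathbb R^{d+1}$. Projection along $\sigma$, with $W=\ell(x)-\ell(\sigma)$, gives a translate of $\{v\in V:v+x\in\sigma+\mathbb Z^{d+1}\}$. Every non-rational hyperplane has the form $V$ after permuting coordinates, so this gives [H3, Corollary 3].

The proof in [H3] is the only earlier one known to me. It builds a hierarchy of rectangles from the continued fraction of $\alpha_1$ and solves a prescribed Jacobian problem exactly on each rectangle. This requires a four-part decomposition of the point counts, two families of shears, and measure-preserving repairs along the edges between shears. The case $d\ge3$ is left open at the end of [H3].

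### What is new

The contributions here are a much shorter proof and the case $d\ge3$.

We approximate all coordinates of $\alpha$ simultaneously, by $p/q$. The density of $Y$ is then approximated by a periodic function of the single linear form $(q\alpha-p)\cdot x$, with oscillation $O(1/q)$. After normalization, this function is the Jacobian of a stretch of the whole space in one direction, so no cells or gluing are needed. Adding up these stretches over a sequence of approximations gives an explicit bi-Lipschitz map $\Psi$. We show that $\Psi(Y)$ has power-saving discrepancy for every $\alpha\notin\mathbb Q^d$ (Proposition 4).

Two ideas are retained from [H3]. Our periodic functions are essentially its "waves", and we too pay a distortion $O(1/q)$ once per denominator rather than once per dyadic scale.

The remaining step, Proposition 5, is a form of the power-saving case of the criterion of [BK, ACG]. We include a short proof. Beyond calculus and ordinary differential equations, the paper uses only the following two classical facts.

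**Change of variables** [EG, Chapter 3]. If $u:\mathbb R^d\to\mathbb R^d$ is $\frac12$-Lipschitz, then $F=\mathrm{id}+u$ is a $2$-bi-Lipschitz bijection of $\mathbb R^d$ (it is onto by the contraction principle). It is differentiable almost everywhere with $\det DF>0$, and $\int (h\circ F)\det DF=\int h$ for every integrable $h$.

**Hall's marriage theorem** (see [R]). Suppose that in a bipartite graph all degrees are finite, and every finite set $A$ of vertices on either side has at least $\#A$ neighbours. Then the graph has a perfect matching.

## 2. Set-up

Identify $V$ with $\mathbb R^d$ through the first $d$ coordinates. This linear isomorphism does not affect the conclusion. Put $Z=\{z\in\mathbb Z^{d+1}:\ell(z)\in W\}$. The map $z\mapsto(Pz,\ell(z))$ is a linear isomorphism, so only finitely many $z\in Z-Z$ satisfy $|Pz|\le1$. Hence $Y$ is separated.

We may assume that $P$ is injective on $Z$. This is automatic if $\ker P$ contains no nonzero integer vector, as is the case for the orthogonal projection. Otherwise $\ker P\cap\mathbb Z^{d+1}=\mathbb Zz_0$ with $\lambda=\ell(z_0)>0$. Replacing $W$ by $(W+\lambda\mathbb Z)\cap[0,\lambda)$ then preserves the hypotheses, leaves $Y$ unchanged, and makes $P$ injective on $Z$.

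In Sections 2–4, implied constants depend only on $d,\alpha,W,P$. The linear map $(x,s)\mapsto P(x,s)-x$ vanishes on $V$, so it is a fixed vector times $\ell$. Therefore
$$P(m,n)=m+O(1)\qquad\text{for }(m,n)\in Z. \tag{1}$$
Put
$$w=|W|,\qquad f(t)=\#\{n\in\mathbb Z:\ t-n\in W\}.$$
Then $f$ is a $1$-periodic step function with mean $w$. For each $m\in\mathbb Z^d$, exactly $f(\alpha\cdot m)$ points of $Z$ have the form $(m,n)$.

For $R\ge1$, an **$R$-bump** is a $(1/R)$-Lipschitz function $h:\mathbb R^d\to\mathbb R$ that vanishes outside some ball of radius $R$. It satisfies $|h|\le1$, and it is nonzero at only $O(R^d)$ points of $Y$ or of $\mathbb Z^d$. If $F$ is a $2$-bi-Lipschitz bijection of $\mathbb R^d$, then $\frac14\,h\circ F$ is a $2R$-bump.

## 3. Rational approximations and counting

**Lemma 2.** *There are integers $q_j\ge1$ and vectors $p_j\in\mathbb Z^d$, for $j\ge0$, such that $q_j$ and the coordinates of $p_j$ have no common factor, and the numbers $r_j=|q_j\alpha-p_j|>0$ satisfy*
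$$\sum_{i>j}\frac1{q_i}\le4r_j,\qquad \sum_{i<j}\frac1{r_i}\le4q_j,\qquad r_j=O\big(q_{j+1}^{-1/d}\big). \tag{2}$$

*Proof.* Start with $q_0=1$. Given $q_j$, let $p_j$ be an integer vector nearest to $q_j\alpha$. Then $r_j>0$, because $\alpha\notin\mathbb Q^d$. Let $q_{j+1}$ be the least $q\ge1$ with $\operatorname{dist}(q\alpha,\mathbb Z^d)\le r_j/2$.

To see that it exists, put $M=\lceil2\sqrt d/r_j\rceil$ and cut $[0,1)^d$ into cubes of side $1/M$. Two of the points $k\alpha \bmod \mathbb Z^d$, $0\le k\le M^d$, lie in the same cube. Thus $q_{j+1}\le M^d=O(r_j^{-d})$, which is the third estimate.

Minimality shows that $q_j$ and $p_j$ have no common factor, and that $q_{j+1}\ge q_j$. Consider the integer vector
$$q_jp_{j+1}-q_{j+1}p_j=q_{j+1}(q_j\alpha-p_j)-q_j(q_{j+1}\alpha-p_{j+1}).$$
The first term on the right has length $q_{j+1}r_j$, and the second is at most half as long. So this vector is nonzero, and $1\le2q_{j+1}r_j$. Since also $r_{i+1}\le r_i/2$,
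$$\sum_{i>j}\frac1{q_i}\le2\sum_{i\ge j}r_i\le4r_j,\qquad\text{and for }j\ge1,\qquad\sum_{i<j}\frac1{r_i}\le\frac2{r_{j-1}}\le4q_j.\qquad\square$$

Put $\xi_j=q_j\alpha-p_j$, and define
$$G_j(t)=\frac1{wq_j}\sum_{a=0}^{q_j-1}f\Big(\frac{t+a}{q_j}\Big),\qquad g_j(x)=G_j(\xi_j\cdot x).$$
The function $G_j$ is a $1$-periodic step function with mean $1$. The sum in its definition counts the points of the progression $(t+\mathbb Z)/q_j$ in $W$. Since $W$ is a finite union of intervals, this count is $wq_j+O(1)$. Hence
$$G_j=1+O(1/q_j). \tag{3}$$

The next lemma says that $wg_j$ approximates the density of $Y$.

**Lemma 3.** *If $R\ge q_j$ and $h$ is an $R$-bump, then*
$$\sum_{y\in Y}h(y)=w\int h\,g_j+O\big(q_jR^{d-1}+r_jR^d\big).$$

*Proof.* We drop the index $j$. By (1), replacing each point $P(m,n)$ by $m$ changes $O(R^d)$ terms by $O(1/R)$ each. So
$$\sum_{y\in Y}h(y)=\sum_{m\in\mathbb Z^d}h(m)f(\alpha\cdot m)+O(R^{d-1}). \tag{4}$$
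We split the last sum into residue classes modulo $q$ and treat each part as a Riemann sum. Fix $c\in\{0,\dots,q-1\}^d$. For $m\in c+q\mathbb Z^d$ we have
$$f(\alpha\cdot m)=f_c(m),\qquad\text{where}\quad f_c(x)=f\Big(\frac{\xi\cdot x+p\cdot c}{q}\Big).$$

The cubes $m+[0,q)^d$, $m\in c+q\mathbb Z^d$, tile $\mathbb R^d$. Consider those on which $h$ is not identically zero. There are $O((R/q)^d)$ of them, and they lie in a ball of radius $O(R)$.

Across this ball, $(\xi\cdot x+p\cdot c)/q$ varies by $O(rR/q)$. So in the ball, $f_c$ is locally constant outside $O(1+rR/q)$ hyperplanes. Each hyperplane meets $O((R/q)^{d-1})$ of our cubes, because its $q\sqrt d$-neighbourhood in the ball has volume $O(qR^{d-1})$.

The oscillation of $hf_c$ is $O(1)$ on a cube that meets one of these hyperplanes, and $O(q/R)$ on every other cube. Each cube has volume $q^d$, so
$$\begin{aligned}
q^d\sum_{m\in c+q\mathbb Z^d}h(m)f_c(m)-\int hf_c
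&=O\Big(q^d\Big(1+\frac{rR}q\Big)\Big(\frac Rq\Big)^{d-1}+R^d\,\frac qR\Big)\\
&=O\big(qR^{d-1}+rR^d\big).
\end{aligned}$$

Now average over the $q^d$ values of $c$. Since $q$ and $p$ have no common factor, $c\mapsto p\cdot c$ is a surjective homomorphism $(\mathbb Z/q\mathbb Z)^d\to\mathbb Z/q\mathbb Z$. It therefore takes each value equally often, and the average of the $f_c$ is $wg$. Together with (4), this proves the lemma. $\square$

## 4. The change of coordinates

**Proposition 4.** *Let $\delta=1/(d+1)$. There is a bi-Lipschitz bijection $\Psi$ of $\mathbb R^d$ such that $X=\Psi(Y)$ satisfies*
$$\sum_{x\in X}h(x)=w\int h+O(R^{d-\delta}) \tag{5}$$
*uniformly over all sufficiently large $R$ and all $R$-bumps $h$.*

*Proof.* Define piecewise affine maps $u_j:\mathbb R^d\to\mathbb R^d$ by
$$u_j(x)=\frac{\xi_j}{r_j^2}\int_0^{\xi_j\cdot x}\big(G_j(t)-1\big)\,dt .$$
Almost everywhere, $Du_j$ is $g_j-1$ times the orthogonal projection onto $\mathbb R\xi_j$. Also, the integral of $G_j-1$ over a period vanishes. With (3), these facts give
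$$\det(I+Du_j)=g_j\ \text{ a.e.},\qquad \operatorname{Lip}(u_j)=O(1/q_j),\qquad \sup|u_j|=O(1/r_j). \tag{6}$$

By (2), $\sum1/q_j$ converges. Fix $j_0$ with $\sum_{i\ge j_0}\operatorname{Lip}(u_i)\le\frac12$, and put
$$\Psi_j=\mathrm{id}+\sum_{i\ge j}u_i\quad(j\ge j_0),\qquad \Psi=\Psi_{j_0}.$$
The series converge because $u_i(0)=0$, and their sums are $\frac12$-Lipschitz. So each $\Psi_j$ is a $2$-bi-Lipschitz bijection of $\mathbb R^d$.

By (2) and (6), the sum $\sum_{j_0\le i<j}u_i$ is uniformly $O(q_j)$, while $\sum_{i>j}u_i$ has Lipschitz constant $O(r_j)$. The determinant is Lipschitz on bounded sets of matrices, so
$$\sup|\Psi-\Psi_j|=O(q_j),\qquad \det D\Psi_j=g_j+O(r_j)\ \text{ a.e.} \tag{7}$$

Let $h$ be an $R$-bump, let $j\ge j_0$ satisfy $q_j\le R$, and write $E=q_jR^{d-1}+r_jR^d$. Both $\frac14h\circ\Psi$ and $\frac14h\circ\Psi_j$ are $2R$-bumps. Therefore
$$\begin{aligned}
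\sum_{y\in Y}h(\Psi(y))
&=\sum_{y\in Y}h(\Psi_j(y))+O(E) &&\text{by the first part of (7)}\\
&=w\int(h\circ\Psi_j)\,g_j+O(E) &&\text{by Lemma 3}\\
&=w\int(h\circ\Psi_j)\det D\Psi_j+O(E) &&\text{by the second part of (7)}\\
&=w\int h+O(E) &&\text{by change of variables.}
\end{aligned}$$

Since $q_j\to\infty$, we may take $j$ to be the largest index with $q_j\le R^{d/(d+1)}$. For large $R$ we have $j\ge j_0$. Then $q_j/R\le R^{-\delta}$, and (2) gives $r_j=O(q_{j+1}^{-1/d})=O(R^{-\delta})$. Hence $E=O(R^{d-\delta})$. $\square$

## 5. A power saving implies rectifiability

The proof below applies Moser's flow method [Mo] to a family of smoothings, in the spirit of the heat-flow transport of Kim and Milman [KM]. The final use of Hall's theorem follows [L, Mc, BK].

**Proposition 5.** *If a separated set $X\subset\mathbb R^d$ satisfies (5) for some $w>0$ and $\delta>0$, then $X$ is a rectifiable Delone set.*

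*Proof.* Replacing $X$ by $w^{1/d}X$, we may assume that $w=1$.

**Step 1: smoothing.** For a smooth function $\chi$ supported in the unit ball, put
$$S_t\chi(y)=t^{-d}\sum_{x\in X}\chi\Big(\frac{y-x}t\Big).$$
The sum is locally finite, so this is smooth in $t>0$ and $y\in\mathbb R^d$. The function $x\mapsto\chi((y-x)/t)$ is a fixed multiple of a $t$-bump. Moreover $\partial_iS_t\chi=t^{-1}S_t(\partial_i\chi)$ and $\int\partial_i\chi=0$. So (5) gives, for large $t$ and uniformly in $y$,
$$S_t\chi=\int\chi+O(t^{-\delta}),\qquad \nabla S_t\chi=O(t^{-1-\delta}), \tag{8}$$
with constants depending on $X$ and $\chi$.

Fix a smooth $\phi\ge0$ supported in the unit ball with $\int\phi=1$, and let $\phi_i(z)=z_i\phi(z)$. Put
$$\rho_t=S_t\phi,\qquad J_t=(S_t\phi_1,\dots,S_t\phi_d).$$
Differentiating term by term gives
$$\partial_t\rho_t=-\frac1t\sum_{i=1}^dS_t(\partial_i\phi_i)=-\operatorname{div}J_t. \tag{9}$$

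By (8), $\rho_t\to1$ uniformly as $t\to\infty$. In particular every sufficiently large ball meets $X$, so $X$ is Delone. It also follows from (8) that, for large $t$, the vector field $v_t=J_t/\rho_t$ is smooth, uniformly bounded, and satisfies
$$\|Dv_t\|\le Kt^{-1-\delta}$$
for a constant $K$. Fix $T$ so large that this holds for all $t\ge T$ and that $\exp(KT^{-\delta}/\delta)\le\frac32$.

**Step 2: the flow.** For $t\ge T$, let $\Phi_t$ solve $\partial_t\Phi_t=v_t\circ\Phi_t$ with $\Phi_T=\mathrm{id}$. Then
$$\partial_tD\Phi_t=(Dv_t\circ\Phi_t)\,D\Phi_t,$$
and Gronwall's inequality gives $\|D\Phi_t-I\|\le\exp(KT^{-\delta}/\delta)-1\le\frac12$. Consequently $\|\partial_tD\Phi_t\|\le\frac32Kt^{-1-\delta}$, so $D\Phi_t$ converges uniformly as $t\to\infty$. Hence $\Phi_t-\Phi_t(0)$ converges to a $C^1$ map $\Phi$ with $D\Phi=\lim D\Phi_t$. Since $\|D\Phi-I\|\le\frac12$, the map $\Phi$ is a $2$-bi-Lipschitz bijection of $\mathbb R^d$.

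By Liouville's formula and (9),
$$\partial_t\big[(\rho_t\circ\Phi_t)\det D\Phi_t\big]=\big[(\partial_t\rho_t+\operatorname{div}(\rho_tv_t))\circ\Phi_t\big]\det D\Phi_t=0 .$$
Comparing $t=T$ with $t\to\infty$, we obtain
$$\det D\Phi=\rho_T. \tag{10}$$

**Step 3: matching.** For $x\in X$ and $n\in\mathbb Z^d$, put
$$C_n=\Phi^{-1}\big(n+[0,1)^d\big),\qquad \mu(x,n)=\int_{C_n}T^{-d}\phi\Big(\frac{y-x}T\Big)\,dy\ \ge0 .$$
The sets $C_n$ partition $\mathbb R^d$, so $\sum_n\mu(x,n)=1$. By (10) and change of variables, $\sum_x\mu(x,n)=\int_{C_n}\rho_T=1$.

Form a bipartite graph by joining $x\in X$ to $n\in\mathbb Z^d$ when $\mu(x,n)>0$. In that case some point of $C_n$ lies within $T$ of $x$, so
$$|\Phi(x)-n|\le B:=2T+\sqrt d .$$
Thus all degrees are finite. The edges leaving a finite set $A$ on either side have total weight $\#A$, and each neighbour receives weight at most $1$. So $A$ has at least $\#A$ neighbours.

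Hall's theorem now gives a bijection $\Phi(X)\to\mathbb Z^d$ that moves each point by at most $B$, and hence changes each distance by at most $2B$. In both sets, distinct points are at distance at least some $s>0$. So this bijection is $(1+2B/s)$-bi-Lipschitz. Composing it with $\Phi$ proves the proposition. $\square$

**Proof of Theorem 1.** The set $Y$ is separated, and hence so is the set $X=\Psi(Y)$ of Proposition 4. By Proposition 5, $X$ is a rectifiable Delone set. Since $\Psi$ is a bi-Lipschitz bijection of $\mathbb R^d$, the same is true of $Y$. $\square$

## References

[ACG] J. Aliste-Prieto, D. Coronel and J.-M. Gambaudo, *Linearly repetitive Delone sets are rectifiable*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013), 275–290.

[BK] D. Burago and B. Kleiner, *Rectifying separated nets*, Geom. Funct. Anal. 12 (2002), 80–92.

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, revised edition, CRC Press, 2015.

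[H1] A. Haynes, *Equivalence classes of codimension-one cut-and-project nets*, Ergodic Theory Dynam. Systems 36 (2016), 816–831.

[H2] A. Haynes, *A cut-and-project set which is not bi-Lipschitz equivalent to a lattice*, arXiv:2610.27640 (2026).

[H3] A. Haynes, *Planar cut-and-project sets with interval windows are bi-Lipschitz equivalent to lattices*, arXiv:2611.26707 (2026).

[HKW] A. Haynes, M. Kelly and B. Weiss, *Equivalence relations on separated nets arising from linear toral flows*, Proc. London Math. Soc. 109 (2014), 1203–1228.

[KM] Y.-H. Kim and E. Milman, *A generalization of Caffarelli's contraction theorem via (reverse) heat flow*, Math. Ann. 354 (2012), 827–862.

[L] M. Laczkovich, *Uniformly spread discrete sets in $\mathbb R^d$*, J. London Math. Soc. 46 (1992), 39–57.

[Mc] C. T. McMullen, *Lipschitz maps and nets in Euclidean space*, Geom. Funct. Anal. 8 (1998), 304–314.

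[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[R] R. Rado, *Factorization of even graphs*, Quart. J. Math. Oxford 20 (1949), 95–104.
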